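\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\DSR}{\mathrm{DSR}}
\newcommand{\DBC}{\mathrm{DBC}}
\newcommand{\DRAT}{\mathrm{DRAT}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\res}[1]{{}_{|#1}}

\title{Lower Bounds for DRAT and Substitution Redundancy\\
with Deletion and New Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove exponential lower bounds for DRAT, DPR and DSR proofs that may delete
initial clauses and may introduce and recycle new variables. For every
$\varepsilon>0$ there are unsatisfiable CNFs of size $N$ with the following
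property. Every DSR refutation either has $2^{N^{\Omega(1)}}$ steps, or passes
through a line that contains more than $N^{1-\varepsilon}$ new variables, or
passes through a line from which more than $N^{1-\varepsilon}$ initial clauses
no longer follow by unit propagation. Nothing is assumed about the total number
of deletions or new variables, the width of clauses, or the witnessing
substitutions. With $N/\mathrm{polylog}\,N$ in place of $N^{1-\varepsilon}$ the
bound is still superpolynomial.

For our formulas both thresholds are nearly optimal. They have polynomial size
refutations by blocked clauses if we allow either $N$ new variables or
unrestricted deletion. Whether DRAT with unrestricted deletion and no new
variables simulates extended resolution remains open.
\end{abstract}

\section{Introduction}

A SAT solver that declares a formula unsatisfiable is expected to support the
claim with a certificate that another program can check. The usual certificates
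are DRAT proofs~\cite{JHB12,WHH14}. More expressive formats are based on
\emph{propagation redundancy} (PR)~\cite{HKB20} and \emph{substitution
redundancy} (SR)~\cite{BT21}. A proof in any of these formats edits a set of
clauses. It may delete any clause, and it may add a clause whenever a syntactic
test guarantees that satisfiability is preserved.

Given an unlimited supply of new variables, all these systems are equivalent to
extended resolution (ER)~\cite{Kul99,KRH18,BT21}, for which no superpolynomial
lower bound is known. Attention has therefore turned to the systems without new
variables, which are marked with a superscript~``$-$''. These are still strong.
Buss and Thapen~\cite{BT21} showed that the pigeonhole, parity and Tseitin
principles have short refutations in a fragment of $\mathrm{PR}^-$, with no
deletion. With deletion, the systems $\DBC^-$ (\emph{blocked clauses}),
$\DRAT^-$ and $\DPR^-$ are equivalent~\cite{KRH18,BT21}. Chi~\cite{Chi26}
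recently added $\DSR^-$ to this list. He also showed that on sparse formulas of
bounded width, these systems simulate bounded-width ER proofs that keep a small
linear number of extension variables alive. The central question, raised
in~\cite[Section~6]{BT21}, is whether they simulate all of ER.

Lower bounds have been published for several weak systems. Kullmann~\cite{Kul99}
proved one for generalized extended resolution without new variables. Buss and
Thapen proved one for $\DRAT^-$ proofs that never delete an initial clause.
Yolcu~\cite{Yol24} proved one for set-blocked clauses, and Yolcu and
Heule~\cite{YH23} separated some of these systems from each other. In each case
the proof has no working memory. It has no new variables, and it cannot free an
old variable for reuse by discarding the initial clauses that mention it.

This paper proves a lower bound for proofs that have both kinds of memory in
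nearly linear amounts, and that use the strongest rule, SR. Write $\DSR(a,b)$
for the DSR refutations in which each line contains at most $a$ new variables
and has lost at most $b$ initial clauses (Definition~\ref{def:bounded}). Thus
$\DSR(0,0)$ contains $\mathrm{SR}^-$, and on formulas of size $N$ the system
$\DSR(0,N)$ is all of $\DSR^-$.

\begin{thm}\label{thm:main}
There is a constant $c$ such that the following holds for all large $n$ not
divisible by $3$ and all integers $D$ with $(\ln n)^{10}\le D\le n^{1/c}$. There
is an unsatisfiable CNF $\Gamma$ of size $N$, where $n\le N\le nD^c$, such that
\begin{enumerate}
\item[(a)] every $\DSR(N/D^c,\,N/D^c)$ refutation of $\Gamma$ has more than
$2^D$ steps;
\item[(b)] $\Gamma$ has polynomial size refutations in $\DBC^-$ and in
$\DBC(n,0)$.
\end{enumerate}
\end{thm}

We do not settle whether $\DRAT^-$ simulates ER. In terms of the number of
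initial clauses that may be absent at once, our bound stops a polylogarithmic
factor short of that problem. By part~(b), closing the gap will take different
formulas.

Section~\ref{sec:formulas} defines the formulas. They assert that a sparse
random $3$-uniform hypergraph on $n$ vertices has a perfect matching.
Section~\ref{sec:upper} proves part~(b).

Section~\ref{sec:restrictions} constructs a random partial matching and proves a
switching lemma for it. We use this to control all settings of the new variables
simultaneously. Matching restrictions come from the lower bounds for
constant-depth Frege~\cite{Ajt94,KPW95,PBI93}, and our proof uses Razborov's
encoding method~\cite{Raz95,Bea94,Tha22}. The classical formulas are of no use
to us, because the symmetries behind their restrictions also give them short
redundancy proofs. We need a hypergraph in which a matching cannot be rearranged
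locally, and we replace symmetry with approximate counting of matchings.

Section~\ref{sec:substitutions} shows that a substitution which respects most of
the initial clauses is close either to the identity or to a constant.

Section~\ref{sec:lower} proves part~(a). As in~\cite[Section~5]{BT21}, we do not
apply the restriction to the refutation, which could invalidate its inferences.
We instead follow a pretended satisfying assignment through the refutation, and
show that it never moves far from where it started. Table~\ref{tab:summary}
summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
rule & new variables per line & initial clauses lost per line & length\\ \hline
SR & $N^{1-\varepsilon}$ & $N^{1-\varepsilon}$ & exponential\\
SR & $N/\mathrm{polylog}\,N$ & $N/\mathrm{polylog}\,N$ & superpolynomial\\
BC & $N$ & $0$ & polynomial\\
BC & $0$ & $N$ & polynomial
\end{tabular}
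\caption{Refutations of exact cover formulas of size $N$, for suitable $D$.}
\label{tab:summary}
\end{table}

\subsection{Preliminaries}

A \emph{clause} is a set of literals containing no complementary pair, and
$\bot$ is the empty clause. The \emph{size} of a CNF is its number of literal
occurrences. We write $\overline C$ for the partial assignment that falsifies
the literals of $C$.

A \emph{substitution} $\theta$ maps variables to literals or to the constants
$0,1$. We write $\theta\vDash C$ if $\theta(C)$ contains $1$ or a complementary
pair. Otherwise $C\res\theta$ is the clause $\theta(C)\setminus\{0\}$. For a set
of clauses, $\Gamma\res\theta=\{C\res\theta: C\in\Gamma,\ \theta\nvDash C\}$.
Composition is $(\theta\circ\tau)(x)=\theta(\tau(x))$.

We write $\Gamma\vdash_1 C$ if unit propagation refutes $\Gamma$ together with
$\overline C$, and $\Gamma\vdash_1\Gamma'$ if this holds for all $C\in\Gamma'$.
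The following is standard.

\begin{fact}\label{fact:rup}
Every resolution inference is a $\vdash_1$ inference. If $\Gamma\vdash_1C$, then
some subclause of $C$ has a resolution derivation from $\Gamma$ with at most one
step for each variable of $\Gamma$.
\end{fact}

We use the usual Chernoff bounds. In particular, if $X$ is a sum of independent
random variables with values in $[0,1]$ and $x\ge 6\,\mathbb{E}X$, then
$\Pr[X\ge x]\le2^{-x}$.

\subsection{Inference rules}

A clause $C$ is \emph{blocked} (BC) with respect to $\Gamma$ if it contains a
literal $\ell$ such that every resolvent of $C$ on $\ell$ with a clause of
$\Gamma$ is tautological.

\begin{defi}[\cite{BT21}]
A clause $C$ is SR with respect to $\Gamma$ if there is a substitution $\tau$,
the \emph{witness}, such that $\tau\vDash C$ and
$\Gamma\res{\overline C}\vdash_1\Gamma\res\tau$.
\end{defi}

The rules BC, RAT, SPR and PR are special cases of SR, and adding an SR clause
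preserves satisfiability~\cite{BT21}. Apart from soundness, we need only one
property of the rule.

\begin{lem}\label{lem:SR}
Let $C$ be SR with respect to $\Gamma$, with witness $\tau$. Suppose that
$E\in\Gamma\cup\{C\}$ and $\tau\nvDash E$. Then a subset of $C\cup E\res\tau$
has a resolution derivation from $\Gamma$ with at most one step for each
variable of $\Gamma$.
\end{lem}

\begin{proof}
Since $\tau\vDash C$, we have $E\in\Gamma$. By Fact~\ref{fact:rup}, a subclause
of $E\res\tau$ has such a derivation from $\Gamma\res{\overline C}$. Put back
the literals of $C$ that were removed from its initial clauses.
\end{proof}

\subsection{Proof systems with few new variables and few lost clauses}

A DSR refutation of $\Gamma$ is a sequence of \emph{lines}
$\Gamma=\Gamma_0,\dots,\Gamma_m$ with $\bot\in\Gamma_m$. Each step deletes a
clause, adds a clause $C$ with $\Gamma_i\vdash_1C$, or adds a clause that is SR
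with respect to $\Gamma_i$. By soundness every line is unsatisfiable. The
systems DBC, DRAT and DPR are defined in the same way from their own rules.

\begin{defi}\label{def:bounded}
A variable is \emph{new} if it does not occur in $\Gamma$. The line $\Gamma_i$
has \emph{lost} a clause $K\in\Gamma$ if $\Gamma_i\nvdash_1K$. A $\DSR(a,b)$
refutation is a DSR refutation in which every line contains at most $a$ new
variables and has lost at most $b$ clauses of $\Gamma$. We define $\DBC(a,b)$
similarly.
\end{defi}

The new variables and the lost clauses may change freely from line to line. An
initial clause that is deleted because it is subsumed, or because it still
follows by unit propagation, does not count as lost. Chi's simulation of DSR by
DBC~\cite{Chi26} preserves $a$ but can lose all the initial clauses, so we have
to treat substitutions directly.

\section{Exact cover formulas}\label{sec:formulas}

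Let $H$ be a $3$-uniform hypergraph on $V=\{0,\dots,n-1\}$. The CNF $\EC(H)$ has
an \emph{edge variable} $x_e$ for each edge $e$. The \emph{axioms of a vertex}
$v$ are
\begin{align*}
&\textstyle\bigvee_{e\ni v}x_e &&\text{(the cover axiom)}\\
&\neg x_e\vee\neg x_f\quad\text{for distinct $e,f\ni v$} &&\text{(overlap axioms).}
\end{align*}
We assume that $3$ does not divide $n$, so $\EC(H)$ is unsatisfiable.

A \emph{matching} $\mu$ is a set of disjoint edges. It \emph{covers} the set
$V(\mu)$ of their vertices. We view $\mu$ as a partial assignment, which sets
$x_e=1$ if $e\in\mu$, and $x_e=0$ if $e\notin\mu$ and $e$ meets $V(\mu)$. Two
matchings are \emph{compatible} if their union is a matching. We say that $\mu$
falsifies $C$ \emph{under} $\theta$ if it makes $\theta(\ell)$ false for every
$\ell\in C$.

Throughout, $n$ is large and $(\ln n)^{10}\le D\le n^{1/60000}$. We set
\begin{gather*}
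d=D^{200},\qquad q=2d/n^2,\qquad t=n/d^{70},\qquad k=\lceil\ln^2n\rceil,\\
p_1=D^{-68},\qquad p_2=D^{-97},\qquad \Delta=dp_2^2=D^6,\qquad
s=n/D^{98},\qquad n_0=n/D^{99}.
\end{gather*}
Note that $d\le n^{1/300}$. We ignore rounding and make no attempt to optimize
exponents.

\subsection{The hypergraph}

An \emph{option} for a vertex $y$ is a pair $\{u,u'\}$ such that $\{y,u,u'\}$ is
an edge. Suppose that each vertex has been assigned $k$ options. An option
assigned to $y\in Y$ is \emph{private in $Y$} if it is disjoint from $Y$ and
from all other options assigned to members of $Y$.

\begin{lem}\label{lem:H}
There is a hypergraph $H$ with the following properties.
\begin{enumerate}
\item[(H1)] Every vertex has degree between $d/2$ and $2d$.
\item[(H2)] Every set of $a\le n/d^4$ vertices contains at most $3a/5$ edges.
\item[(H3)] Every set of $a\ge n_0$ vertices contains
$(1\pm\eta_a)\,q\binom a3$ edges, where $\eta_a=n\ln n/(a\sqrt d)$.
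\item[(H4)] For every $A\subseteq V$, at least $(d/5)\min(|A|,n-|A|)$ edges meet
both $A$ and $V\setminus A$.
\item[(H5)] Let $\varphi:V\to V$ have fibres of size at most $n^{1/3}$, and let
$A=\{v:\varphi(v)\ne v\}$. Then at most $27|A|$ edges $e$ contain distinct
vertices $v\in A$ and $u$ such that $\varphi(v)$ and $\varphi(u)$ lie in a
common edge $f\neq e$.
\item[(H6)] Let $R$ contain each vertex independently with probability $p_2$.
With probability $1-o(1)$, every vertex has at most $2\Delta$ options inside
$R$, and we can assign to every vertex $k$ options inside $R$ so that, whenever
$|Y|\le100s$, at most $k|Y|/10$ of the options assigned to $Y$ are not private
in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Make each pair $(y,\{u,u'\})$, for distinct $y,u,u'$, an \emph{arc}
independently with probability $q_0$. A triple is an edge if at least one of its
three arcs is present. Choose $q_0\ge q/3$ so that each triple is an edge with
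probability $q$. Edges are independent. We show that each property holds with
probability $1-o(1)$.

Properties (H1), (H3) and (H4) follow from Chernoff and union bounds. The
expected degree is $(1-o(1))d$. A fixed set of size $a$ violates (H3) with
probability at most $2\exp(-a\ln^2n/12)$. For $a\le n/2$, it has at least
$2da/5$ crossing edges in expectation, so it violates (H4) with probability at
most $\exp(-da/20)$.

The probability that (H2) fails for a given $a$ is at most
\[
\Bigl(\frac{en}a\Bigr)^a\Bigl(\frac{2da^2}{n^2}\Bigr)^{3a/5}
\le\bigl(5d^{-1/5}\bigr)^a ,
\]
and these terms sum to $o(1)$.

Suppose (H5) fails for $\varphi$. Then $a=|A|\ge1$. Choose an edge $f(e)\ne e$
for each edge $e$ being counted. The graph of a function without fixed points is
$3$-colourable, so there is a set $\mathcal E$ of $J=9a$ such edges that is
disjoint from $\mathcal F=f(\mathcal E)$. Each member of $\mathcal F$ is one of
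the at most $an^2/2$ triples meeting $\varphi(A)$. So the expected number of
possible sets $\mathcal F$ is at most $\sum_{j\le J}(ad)^j/j!\le(ed)^J$. Each
member of $\mathcal E$ has two vertices in $\varphi^{-1}(f)$ for some
$f\in\mathcal F$, which leaves at most $5Jn^{5/3}$ candidate triples. Given
$\mathcal F$, the expected number of possible sets $\mathcal E$ is thus at most
$(5en^{5/3}q)^J$. There are at most $n^{2a}$ maps $\varphi$, so the failure
probability is at most
\[
\sum_{a\ge1}n^{2a}\bigl(10e^2d^2n^{-1/3}\bigr)^{9a}
\le\sum_{a\ge1}n^{-a/4}=o(1).
\]

For (H6), choose $R$ before $H$. With probability $1-o(1)$ we have
$|R|=(1\pm o(1))p_2n$, and every vertex has at most $2\Delta$ options and at
least $k$ arcs inside $R$. Assign to each $y$ the pairs of $k$ of these arcs,
chosen at random. They form a uniformly random set of $k$ pairs from
$R\setminus\{y\}$, independently for different $y$.

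Fix $Y$ and reveal its options one at a time. Call an option \emph{bad} if it
meets $Y$ or an earlier option. Given the past, this has probability at most
$5k|Y|/|R|\le1/k$. So at least $k|Y|/30$ options are bad with probability at
most $2^{k|Y|}k^{-k|Y|/30}\le2^{-k|Y|}$. An option that is neither private nor
bad is the first to use some vertex of a bad option. Hence the number of
non-private options is at most three times the number of bad ones. A union bound
over $Y$ shows that the pair $(H,R)$ behaves as required with probability
$1-o(1)$, and Markov's inequality gives (H6).
\end{proof}

Fix such an $H$ for the rest of the paper. It has at most $nd$ edges, and
$\EC(H)$ has size between $n$ and $6nd^2$. By (H2), two vertices lie in at most
three common edges. Since $\eta_{n_0}=o(1)$, every set of at least $n_0$
vertices contains an edge. We also note that $\sum_{a\ge n_0}\eta_a=o(n_0)$.

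\subsection{Two closure lemmas}

The first lemma will show that the effect of losing a few axioms is confined to
a small set of vertices, which depends only on the axioms lost.

\begin{lem}\label{lem:confine}
For every set $Z$ of at most $2t$ vertices there is a set $Z^*\supseteq Z$ with
$|Z^*|\le10|Z|$ and the following property. If $\mathcal E$ is a set of at most
$n/d^5$ edges in which no vertex outside $Z$ has degree exactly one, then every
edge of $\mathcal E$ lies inside $Z^*$.
\end{lem}

\begin{proof}
Consider the sets $Y\supseteq Z$ of size at most $n/d^4$ that contain at least
$\frac23|Y\setminus Z|$ edges. The set $Z$ is one of them, and by (H2) each has
size at most $10|Z|$. Let $Z^*$ be a maximal one. Suppose that $j\ge1$ edges of
$\mathcal E$ are not inside $Z^*$. Each of their vertices outside $Z^*$ lies in
at least two of them, so there are at most $3j/2$ such vertices. Adding these
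vertices to $Z^*$ contradicts maximality.
\end{proof}

A matching $\beta$ is \emph{closed} if every uncovered vertex lies in at most
eight edges that meet $V(\beta)$. To \emph{close} $\beta$, we repeatedly pick a
vertex violating this condition and extend $\beta$ by an edge covering it.

\begin{lem}\label{lem:close}
Closing a matching of $b\le n/d^5$ edges takes at most $b$ steps, whichever
edges are used.
\end{lem}

\begin{proof}
Suppose $j=b+1$ steps are made. At each step record nine edges that witness the
violation. No edge is recorded three times, and if an edge is recorded twice
then all its vertices end up covered. Say $e_1$ edges are recorded once and
$e_2$ twice, so that $e_1+2e_2=9j$. The recorded edges lie in a set of at most
$3(b+j)+e_1$ vertices. By (H2), $e_1+e_2\le\frac35(3(b+j)+e_1)$. Hence
$\frac25\cdot9j\le\frac95(b+j)$, that is, $j\le b$. This is a contradiction.
\end{proof}

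\section{Upper bounds}\label{sec:upper}

We free some variables by eliminating them and reuse their names to count
modulo~$3$. Freeing variables in this way is an idea
from~\cite{BT21,CH20,Chi26}. In particular, \cite{Chi26} handles matching
formulas of bounded degree.

\begin{thm}\label{thm:upper}
$\EC(H)$ has polynomial size refutations in $\DBC^-$ and in $\DBC(n,0)$.
\end{thm}

\begin{proof}
Let $I$ be a maximal matching, so $|I|\ge n/4$. For each vertex $v$, consider
the decision tree that queries the variables $x_e$ with $v\in e\notin I$ in some
order, and outputs the first $e$ found to be true. If there is none, it outputs
the edge of $I$ through $v$. If that edge does not exist, it outputs an
arbitrary edge through $v$ and we call the branch \emph{void}. Write $c(v)$ for
the output. The tree has at most $2d+1$ branches.

Let $\Gamma'$ contain the negation of each void branch. Let it also contain the
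negation of each pair of consistent non-void branches, for vertices $u$ and $v$,
that violates the condition
\begin{equation}\label{eq:consistent}
u\in c(v)\ \Longrightarrow\ c(u)=c(v).
\end{equation}
A void branch falsifies a cover axiom, and unit propagation from a non-void
branch sets $x_{c(v)}=1$. So $\EC(H)\vdash_1\Gamma'$. Derive $\Gamma'$ and
delete all other clauses. The variables $x_e$ for $e\in I$ are now unused.

An unused variable $z$ can be defined as the output of any decision tree on
other variables. For each branch, add the clause saying that this branch implies
the corresponding value of $z$. These clauses are blocked, since distinct
branches contradict each other.

For $0\le j\le n$, let $g_j(v)=|c(v)\cap\{0,\dots,j-1\}|$ if $v=\min c(v)$, and
let $g_j(v)=0$ otherwise. Split $V$ into $B=\lceil n/20\rceil$ blocks of at most
$20$ vertices. Let $y_{j,i}$ be the sum of $g_j$ modulo $3$ over the first $i$
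blocks, coded by two bits, with $y_{j,0}=0$. Each bit of $y_{j,i}$ is computed
from $y_{j,i-1}$ and the trees of block $i$ by a decision tree of size
$d^{O(1)}$.

We derive $y_{j,B}\equiv j\pmod 3$ for $j=0,\dots,n$ in turn. For $j=0$, define
the $y_{0,i}$ and show by induction on $i$ that they are all zero. To pass from
$j$ to $j+1$, define the $y_{j+1,i}$. By~\eqref{eq:consistent}, the difference
$g_{j+1}(v)-g_j(v)$ is $1$ if $v=\min c(j)$ and is $0$ otherwise. So we can
derive, by induction on $i$, that $y_{j+1,i}-y_{j,i}$ is congruent to $1$ if
$\min c(j)$ lies in the first $i$ blocks, and to $0$ otherwise. Each inductive
step involves at most $21$ trees and eight bits, so it has a resolution
derivation of size $d^{O(1)}$ by exhaustive case analysis. The case $i=B$ gives
$y_{j+1,B}\equiv j+1$. We then delete all clauses that mention the $y_{j,i}$.

Finally $g_n(v)\in\{0,3\}$, so a last induction on $i$ gives $y_{n,B}\equiv0$.
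This contradicts $y_{n,B}\equiv n$.

At most $4B\le n/4$ bits are in use at any time. Taking their names from
$\{x_e:e\in I\}$ gives a $\DBC^-$ refutation. Using new variables instead, and
keeping the initial clauses, gives a $\DBC(n,0)$ refutation.
\end{proof}

\section{Random restrictions}\label{sec:restrictions}

We choose a random matching in stages.
\begin{enumerate}
\item Put each vertex into $R_1$ independently with probability $p_1$. Put each
vertex of $R_1$ into $R_2$ independently with probability $p_2/p_1$.
\item Give the edges independent exponentially distributed times of mean $1$.
Go through the edges in order of time, adding each to $M_1$ if it is disjoint
from $R_1$ and from the edges already added.
\item While at least $n_0$ vertices of $R_1\setminus R_2$ are uncovered, add to
$M_2$ a uniformly random edge lying inside the set of these vertices.
\end{enumerate}
Let $L$ be the set of vertices outside $R_2$ that are left uncovered. Then
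$|L|<2n_0$. Call the outcome \emph{typical} if $|R_i|=(1\pm0.1)p_in$ for $i=1,2$
and the conclusion of (H6) holds for $R=R_2$. This has probability $1-o(1)$.

\subsection{A strategy for the Adversary}

We next cover $L$, and show that the remaining vertices locally appear to have a
perfect matching. The statement is a form of the Adversary strategies that
characterize resolution width~\cite{AD08}. The proof is a closure argument in
the style of Alekhnovich and Razborov~\cite{AR03}.

\begin{lem}\label{lem:adversary}
For a typical outcome there is a matching $M_0$ inside $L\cup R_2$ which covers
$L$ and has at most $4n_0$ edges, and there is a family of \emph{good} matchings
inside $U=R_2\setminus V(M_0)$, such that
\begin{enumerate}
\item[(a)] the empty matching is good, and subsets of good matchings are good;
\item[(b)] a good matching with fewer than $10s$ edges can be extended to a good
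matching covering any given vertex of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$ options for each vertex as in (H6). Let $N(Y)$ consist of $Y$ and all
vertices in options of members of $Y$. Call $Y\subseteq L\cup R_2$
\emph{saturated} if every other vertex of $L\cup R_2$ has at most $k/2$ options
meeting $N(Y)$.

Suppose we start from a set of $a\le30s$ vertices and repeatedly add a vertex
that violates saturation, each time with at most one further vertex. After $j$
steps at least $jk/2$ options are not private in the current set. By (H6),
$jk/2\le k(a+2j)/10$, so $j\le a/3$. Thus we reach a saturated set of size at
most $2a$.

A \emph{position} is a pair $(Y,\pi)$ in which $Y$ is saturated, $|Y|\le100s$,
and $\pi$ is a matching covering $Y$. We require each edge of $\pi$ to consist
of a vertex of $Y$, its \emph{owner}, together with one of that vertex's
options. We claim that if $Y'\supseteq Y$ is saturated and $|Y'|\le100s$, then
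$\pi$ extends to some $\pi'$ such that $(Y',\pi')$ is a position.

To see this, let $X\subseteq Y'$ be any set of vertices not covered by $\pi$. We
show by induction on $|X|$ that $\pi$ can be extended to cover $X$ by edges
owned in $X$. By (H6), some $y\in X$ has at most $k/10$ options that are not
private in $X$. Since $y\notin Y$, at least $k/2$ of its options avoid
$N(Y)\supseteq V(\pi)$. So it has an option which is private in $X$ and avoids
$V(\pi)$. Cover $X\setminus\{y\}$ inductively, and then use this option if $y$
is still uncovered. This proves the claim.

Now $(\emptyset,\emptyset)$ is a position. So there is a position $(Y_0,M_0)$
with $L\subseteq Y_0$ and $|Y_0|\le4n_0$. Call a matching $\sigma$ inside $U$
good if $M_0\cup\sigma\subseteq\pi$ for some position $(Y,\pi)$ with
$Y\supseteq Y_0$. Part~(a) is clear.

For (b), let $\sigma$ and $(Y,\pi)$ be as above with $|\sigma|<10s$, where the
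edges of $M_0$ keep their owners in $Y_0$. Start from $Y_0$ together with the
owners of $\sigma$. Whenever a vertex violates saturation, it lies in $Y$; add
it, along with the owner of its edge in $\pi$. We reach a saturated set
$Y_1\subseteq Y$ of size at most $22s$. The edges of $\pi$ owned in $Y_1$ cover
$Y_1$ and include $M_0\cup\sigma$, so together with $Y_1$ they form a position.
Add the given vertex to $Y_1$, saturate, and apply the claim.
\end{proof}

Our restriction is $M=M_0\cup M_1\cup M_2$. It covers exactly $V\setminus U$.

\begin{defi}
A good matching $\pi$ \emph{secures} a clause $C$ if there is no good
$\pi'\supseteq\pi$ such that $M\cup\pi'$ falsifies $C$. We define securing
\emph{under} a substitution in the same way. A set of clauses is secured if each
of its members is.
\end{defi}

\subsection{Simplifying clauses}

\begin{lem}\label{lem:M1}
\begin{enumerate}
\item[(a)] For any set $P$ of edges,
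$\Pr[M_1\cap P=\emptyset]\le2\exp(-|P|/200d)$.
\item[(b)] Let $W_1,\dots,W_J$ be matchings on pairwise disjoint sets of
vertices, each with at most three edges. With probability at least
$1-\exp(-J/d^5)$, at least $J/d^5$ of them are contained in $M_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an edge \emph{early} if its time is at most $\gamma=1/100d$.

For (a), let $X$ count the pairs $(e,z)$ in which $e\in P$, and $z$ is either a
vertex of $e\cap R_1$ or an early edge meeting $e$. Grouping by $z$ writes $X$
as a sum of independent terms in $[0,6d]$. Its mean is at most
$(3p_1+6d\gamma)|P|\le0.07|P|$. So $\Pr[X\ge|P|/2]\le2^{-|P|/12d}$. If
$X<|P|/2$, then at all times up to $\gamma$ at least half of $P$ is disjoint
from $R_1$ and from the edges added so far. While this is so, edges of $P$ are
added at rate at least $|P|/2$, as the times are memoryless. So the probability
that $X<|P|/2$ and no edge of $P$ is added is at most $\exp(-\gamma|P|/2)$.

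For (b), consider the event that $V(W_j)$ avoids $R_1$, the edges of $W_j$ are
early, and no other edge meeting $V(W_j)$ is early. It implies
$W_j\subseteq M_1$ and has probability $\Omega(d^{-3})$. It depends only on
$V(W_j)$ and on the at most $18d$ edges meeting this set, and these edges meet
at most $36d$ of the other matchings. So we can choose $J/37d$ of the events to
be mutually independent. Now apply the Chernoff bound.
\end{proof}

A clause $C$ in the edge variables is \emph{simple} if either $M_1$ satisfies
it, or there is a set $X_C\subseteq R_1$ of at most $3D$ vertices which meets
every edge inside $R_1$ whose variable occurs in $C$. We choose $X_C$ as a
function of $C$ and $R_1$.

\begin{lem}\label{lem:simple}
Any fixed clause is simple with probability at least $1-2^{-4D}$.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be the sets of edges occurring positively and negatively in the
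clause. Let $P'$ consist of $P$ and all edges that meet some different edge in
$Q$. If $M_1$ contains an edge of $P'$ then it satisfies the clause. So if
$|P'|\ge dD^2$ we are done by Lemma~\ref{lem:M1}(a).

Otherwise $|P\cup Q|\le14dD^2$, because (H1) gives $|Q|(d/2-1)\le6d|P'|$. The
probability that $D$ disjoint edges of $P\cup Q$ lie inside $R_1$ is then at
most $(14dD^2p_1^3)^D=(14/D^2)^D$. If this does not happen, let $X_C$ be the
vertex set of a maximal matching among the edges of $P\cup Q$ inside $R_1$.
\end{proof}

The matching $M_0\cup M_1$ covers every vertex outside $R_1$. Therefore, for a
typical outcome and a simple clause $C$ not satisfied by $M_1$:
\begin{enumerate}
\item[(S1)] Any matching that extends $M_0\cup M_1$ and covers $X_C$ assigns all
the variables of $C$.
\item[(S2)] If $M\cup\pi$ falsifies $C$, then so does $M\cup\sigma$ for some
$\sigma\subseteq\pi$ with $|\sigma|\le6D^7$.
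\end{enumerate}
For (S2), note that $M$ leaves at most $3D\cdot2\Delta=6D^7$ variables of $C$
unassigned, and keep one edge of $\pi$ for each.

\begin{lem}\label{lem:resolution}
Assume the outcome is typical. Let $\theta$ map all variables to constants or to
literals of edge variables. Let $E$ be a resolvent of $E_1$ and $E_2$, and
suppose that $\theta\vDash E$ or $E\res\theta$ is simple. If a good matching
$\pi$ with $|\pi|\le5s$ secures $E_1$ and $E_2$ under $\theta$, then it secures
$E$ under $\theta$.
\end{lem}

\begin{proof}
Otherwise, by (S2), some good extension of $\pi$ with fewer than $10s$ edges
falsifies $E$ under $\theta$, together with $M$. Extend it by at most one more
edge to give a value to the image of the resolved variable. The result falsifies
$E_1$ or $E_2$ under $\theta$.
\end{proof}

\subsection{A switching lemma}

Call a CNF $\Phi$ \emph{shallow} if, whenever it is secured by a good matching
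with at most $5s$ edges, it is also secured by one with at most $4s$ edges. This
property will let the Adversary forget what she no longer needs.

\begin{lem}\label{lem:switching}
Let $\Phi$ be a fixed CNF in the edge variables. The probability that the
outcome is typical, every clause of $\Phi$ is simple, and $\Phi$ is not shallow
is at most $2^{-s}$.
\end{lem}

\begin{proof}
Condition on $R_1$, on $M_1$ and on $n_2=|R_2|$, and write $n_1=|R_1|$. We may
assume that the sizes are typical and all clauses of $\Phi$ are simple.

A \emph{term} is a matching $W$ inside $R_1\setminus V(M_0)$ such that, for some
$C\in\Phi$, every edge of $W$ meets $X_C$ and $M_0\cup M_1\cup W$ falsifies $C$.
Terms have at most $3D$ edges. List them in a fixed order. Given our
conditioning, the list depends only on $M_0$.

The \emph{canonical tree} builds a matching $\lambda$ inside $U$, starting from
the empty one. In round $i$ it finds the first term $W_i$ compatible with
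$M_2\cup\lambda$, and sets $\sigma_i=W_i\setminus(M_2\cup\lambda)$. It stops if
there is no such term or if $\sigma_i$ is empty. Otherwise it queries in turn
each vertex of $\sigma_i$ that is still uncovered. An answer is an edge inside
$U\setminus V(\lambda)$ through that vertex, and it is added to $\lambda$.

\emph{If no branch has more than $4s$ edges, then $\Phi$ is shallow.} Suppose
$\pi$ secures $\Phi$ and $|\pi|\le5s$. Follow the tree, taking answers from
$\pi$ and extending $\pi$ by Lemma~\ref{lem:adversary} when needed. We reach a
good $\lambda$ with $|\lambda|\le4s$. The tree cannot have stopped with
$\sigma_i$ empty, since then a good extension of $\pi$ would, with $M$, falsify
a clause of $\Phi$. So no term is compatible with $M_2\cup\lambda$.

Suppose that a good extension of $\lambda$, with $M$, falsifies $C\in\Phi$. By
(S2) we may assume that it has fewer than $5s$ edges, and then extend it to
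cover $X_C\cap U$. Take the edges meeting $X_C$ from this matching and from
$M_2$. By (S1) they form a term, and this term is compatible with
$M_2\cup\lambda$. This is impossible, so $\lambda$ secures $\Phi$.

\emph{Encoding a long branch.} Suppose some branch has more than $4s$ edges.
Take the least $r$ for which $j=|\sigma_1|+\dots+|\sigma_r|\ge s$. Then
$j\le s+3D$. Let $\lambda_i$ be the set of answers from the first $i$ rounds,
and put
\[
\mu_i=M_2\cup\lambda_{i-1}\cup\sigma_i\cup\dots\cup\sigma_r .
\]
Each $\mu_i$ is a matching inside $R_1$, because $\lambda_i$ covers the vertices
of $\sigma_1,\dots,\sigma_i$ and later $\sigma$'s avoid $V(\lambda_i)$.

We recover $M_2$ from $M_0$, from $\mu_1$ and from some advice. Suppose we know
$\mu_i$. Then $W_i$ is the first term contained in $\mu_i$, since all earlier
terms are incompatible with $M_2\cup\lambda_{i-1}$. The advice tells us which
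edges of $W_i$ form $\sigma_i$. The answers of round $i$ lie inside the set of
vertices of $R_1$ not covered by $M_0\cup(\mu_i\setminus\sigma_i)$. We know this
set and it is contained in $R_2$, so each answer is specified by a number at
most $2\Delta$. This gives $\mu_{i+1}$. In the end we know every $\sigma_i$, and
hence $M_2$.

For each of the $j$ edges, the advice consists of a position in a term, a bit
marking the end of a round, and at most three answers. So there are at most
$(6D(2\Delta)^3)^j=(48D^{19})^j$ possible advice strings.

\emph{Counting.} The number $m=|M_2|$ is determined by $n_1$ and $n_2$. Put
$u=n_1-3m$. Then $n_2\le u\le2p_2n$ and $m\ge p_1n/4$. Fix a matching $\mu$ with
$m$ edges. For $M_2$ to equal $\mu$, the set $R_2$ must avoid $V(\mu)$, and the
edges of $\mu$ must be chosen in one of $m!$ orders. By (H3),
\[
\Pr[M_2=\mu]\le
\frac{\binom u{n_2}}{\binom{n_1}{n_2}}\cdot
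\frac{e^{o(n_0)}\,m!}{\prod_{i<m}q\binom{n_1-n_2-3i}3}
=e^{o(n_0)}\,m!\,\Bigl(\frac6q\Bigr)^m\frac{u!}{n_1!}.
\]
Since $u-3j\ge n_0$, property (H3) also shows that the number of matchings
$\mu_1$ with $m+j$ edges inside $R_1$ is at most
\[
\frac{e^{o(n_0)}}{(m+j)!}\prod_{i<m+j}q\binom{n_1-3i}3
=\frac{e^{o(n_0)}}{(m+j)!}\Bigl(\frac q6\Bigr)^{m+j}\frac{n_1!}{(u-3j)!}.
\]
The product of these two bounds is at most $e^{o(n_0)}(qu^3/6m)^j$, and
$qu^3/6m=O(dp_2^3/p_1)=O(D^{-23})$. There are at most
$(nd+1)^{4n_0}=e^{o(s)}$ possibilities for $M_0$. So the probability of a
typical outcome with a long branch is at most
\[
e^{o(s)}\sum_{j\ge s}\bigl(O(D^{-23})\cdot48D^{19}\bigr)^j\le2^{-s}.\qedhere
\]
\end{proof}

\section{Substitutions}\label{sec:substitutions}

In this section $\theta$ maps every edge variable to a constant or to a literal
of an edge variable. If $\theta(x_e)$ is $x_f$ or $\neg x_f$, we call $f$ the
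\emph{source} of $e$. We describe a procedure which either finds many ways to
falsify axioms under $\theta$, or establishes that $\theta$ has a very special
form. It uses the familiar dichotomy between many disjoint terms and a small
hitting set, as in~\cite{SBI04}.

\subsection{Auditing a substitution}

The \emph{audit} of $\theta$ builds a matching $\beta$ and a set $Z$ of
vertices, both initially empty. To cover a vertex, it asks an oracle for an edge
through that vertex disjoint from $V(\beta)$, and adds the edge to $\beta$. All
its other choices follow some fixed rule. Put $T_j=d^{7j}t$.

The audit first covers one vertex of each edge that is the source of more than
$n^{1/4}$ edges, and then closes $\beta$. By Lemma~\ref{lem:close},
$|\beta|\le2n^{3/4}d\le T_0$.

It then runs rounds $0,\dots,7$. Each round uses \emph{tests} $(v,W)$, where $v$
is a vertex and $W$ is a matching with at most three edges.
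\begin{itemize}
\item In rounds $0$ to $3$, the tests are the pairs such that $W$ falsifies an
overlap axiom of $v$ under $\theta$.
\item Let $\beta'$ be the value of $\beta$ after round $3$. In rounds $4$ to
$7$, the tests are the pairs such that $W$ avoids $V(\beta')$ and $\beta'\cup W$
falsifies the cover axiom of $v$ under $\theta$.
\end{itemize}
A test is \emph{open} if $v\notin Z$ and $W$ is compatible with $\beta$. Its
\emph{residue} is $W\setminus\beta$.

In round $j$, the audit picks a maximal family of open tests with distinct
vertices $v$ and with residues on pairwise disjoint sets of vertices. If the
family has at least $d^6T_j$ members, the audit \emph{rejects}. Otherwise it
adds their vertices $v$ to $Z$, covers all vertices of their residues, and
closes $\beta$.

By Lemma~\ref{lem:close}, both $\beta$ and $Z$ have size at most $T_{j+1}$ after
round $j$. Write $T=T_8=n/d^{14}$. If a test is still open after a round, then
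by maximality its residue met one of the chosen residues, and so it has lost an
edge. Hence no test of the first kind is open after round $3$, and no test of
the second kind is open after round $7$.

\begin{lem}\label{lem:reject}
For fixed $\theta$, the following holds with probability at least $1-2^{-15t}$.
In every rejecting run of the audit, more than $2t$ tests in the final family
have their residues contained in $M_1$.
\end{lem}

\begin{proof}
A run that rejects in round $j$ is determined by at most $T_j$ oracle answers,
so there are at most $\exp(2T_j\ln n)$ such runs. By Lemma~\ref{lem:M1}(b), for
each of them at least $dT_j>2t$ residues are contained in $M_1$, except with
probability $\exp(-dT_j)$. Take a union bound.
\end{proof}

\subsection{Substitutions that pass the audit}

\begin{lem}\label{lem:rigid}
Suppose the audit ends with the matching $\beta$ and does not reject. Then one
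of the following holds.
\begin{enumerate}
\item[(a)] $\theta(x_e)=x_e$ for all but $O(dT)$ edges $e$.
\item[(b)] Some set of $O(n/d)$ vertices meets every source that avoids
$V(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{entries} at $v$ are the values $\theta(x_e)$ for $e\ni v$. Let
$\gamma$ be $\beta'$ or $\beta$. Call an edge and its entry \emph{live for
$\gamma$} if the edge has a source avoiding $V(\gamma)$. Since $\gamma$ is
closed, each uncovered vertex lies in at least $d/2-8$ edges avoiding
$V(\gamma)$. Two vertices share at most three edges, so we can cover such a
vertex while also avoiding any bounded number of given edges and other vertices.

\emph{Step 1: the entries at a vertex $v\notin Z$.} No matching extending
$\beta'$ makes two entries at $v$ true. Otherwise at most two of its edges would
do so, giving a test that was open after round $3$. This has three consequences.
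If $v$ has a live entry, then $\gamma$ makes all non-live entries at $v$ false.
If some live entry is $\neg x_f$, then there is at most one other live entry and
it is $x_f$. If all live entries are positive, then their sources are distinct
and pairwise intersecting.

Taking $\gamma=\beta'$, we obtain a set $X_v$ of at most three vertices, not
covered by $\beta'$, that meets the sources of all entries live for $\beta'$.
From now on take $\gamma=\beta$, and let $H'$ be the hypergraph induced on
$V\setminus V(\beta)$. We claim:
\begin{equation}\label{eq:nokill}
\text{no matching $W$ in $H'$ with $|W|\le3$ makes, with $\beta$, all entries at
$v$ false.}
\end{equation}
Otherwise extend $\beta\cup W$ to cover $X_v$. Its edges meeting $X_v$, together
with $\beta'$, already give values to all entries at $v$. So they form a test
that is open after round $7$.

Suppose now that $v$ has a live entry. If $\neg x_f$ is a live entry then so is
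$x_f$, by~\eqref{eq:nokill} with $W=\{f\}$. We then call $v$ a \emph{switch}. It
has exactly two live edges.

Otherwise the live sources at $v$ form an intersecting family. If they had no
common vertex, each vertex would lie in at most nine of them. We could then
cover one source by at most three disjoint edges outside the family,
contradicting~\eqref{eq:nokill}. So they have a common vertex $\varphi(v)$.
By~\eqref{eq:nokill} again, they are \emph{all} the edges of $H'$ through
$\varphi(v)$. We then call $v$ a \emph{star} with centre $\varphi(v)$.

\emph{Step 2: few stars are moved.} Set $\varphi(v)=v$ if $v$ is not a star. An
edge of $H'$ is the source of at most $n^{1/4}$ edges, so the fibres of
$\varphi$ have size at most $3n^{1/4}+1\le n^{1/3}$. Let $A$ be the set of stars
with $\varphi(v)\ne v$, and let $A_0$ be the set of the other stars.

Consider a live edge $e$ containing some $v\in A$ and a second star $u$. Its
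source $f$ contains $\varphi(v)$ and $\varphi(u)$. By (H5) there are at most
$27|A|$ such edges with $f\ne e$. There are at most $3|A|$ with $f=e$, since
then $e$ contains both $v$ and $\varphi(v)$. So there are at most $30|A|$ in
all.

Every other live edge meeting $A$ contains a switch or a vertex of $Z$. Each
star has at least $d/3$ live edges, so
\[
d|A|/9\le30|A|+2n+2dT .
\]
Thus $|A|=O(n/d)$.

\emph{Step 3: the dichotomy.} A vertex $v\in A_0$ has as many live edges as it
has edges in $H'$. So the number of its non-live edges equals the number of its
edges that meet $V(\beta)$. Hence only $O(dT)$ non-live edges meet $A_0$.

Let $A_1=V\setminus A_0$. A live edge meeting both $A_0$ and $A_1$ contains a
vertex of $Z$, a switch, or a vertex of $A$. By Step~2, the total number of
edges meeting both sets is at most $O(dT)+30|A_1|$. So (H4) gives
\[
(d/5)\min(|A_0|,|A_1|)\le O(dT)+30|A_1| .
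\]

If $|A_1|\le n/2$, it follows that $|A_1|=O(T)$. Then all but $O(dT)$ edges are
live and lie inside $A_0$. The entry of such an edge $e$ is a positive literal
whose source contains all three vertices of $e$. So $\theta(x_e)=x_e$, and (a)
holds.

If $|A_1|>n/2$, it follows that $|A_0|=O(n/d)$. Let $X$ contain the centres of
all stars, and one vertex from the source of each live edge meeting $Z$. Then
$|X|=O(n/d)$. Suppose some source $f$ avoids both $V(\beta)$ and $X$. Then every
vertex of every edge with source $f$ is a switch, and lies in exactly two edges
with source $f$. If there are $j$ such edges, they span $3j/2$ vertices, where
$1\le j\le n^{1/4}$. This contradicts (H2). So (b) holds.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Every $\DSR(t,t)$ refutation of $\EC(H)$ has more than $2^D$ steps.
\end{thm}

\begin{proof}
Suppose $\Gamma_0,\dots,\Gamma_m$ is such a refutation and $m\le2^D$. If step
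$i$, from $\Gamma_i$ to $\Gamma_{i+1}$, is an SR step, let $\tau_i$ be its
witness. Otherwise let $\tau_i$ be the identity.

\emph{Patches.} Let $Z_i$ be the set of vertices with an axiom that $\Gamma_i$
has lost. An axiom belongs to at most two vertices, so $|Z_i|\le2t$. Take
$Z_i^*$ from Lemma~\ref{lem:confine}. By (H2) it contains at most $12t$ edges.

An \emph{$i$-patch} is a substitution that assigns constants to all new
variables and to the variables $x_e$ with $e\subseteq Z_i^*$, and leaves the
other edge variables unchanged. We require it to assign $0$ to new variables not
occurring in $\Gamma_i$. There are at most $2^{13t}$ $i$-patches, and all of
them assign the same variables. So for a given clause $E$, the restriction
$E\res\theta$ is the same for all $i$-patches $\theta$ that do not satisfy $E$.

\emph{Choosing the restriction.} For each step $i$, fix the resolution
derivations from $\Gamma_i$ that Fact~\ref{fact:rup} or Lemma~\ref{lem:SR}
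provides for the step. Also fix, for each axiom not lost by $\Gamma_{i+1}$, a
derivation of a subclause of it from $\Gamma_{i+1}$.

Let $\mathcal C$ be the set of all clauses $E\res\theta$ and
$E\res{\theta\circ\tau_i}$, where $\theta$ is an $i$-patch and $E$ occurs in
$\Gamma_i$, in $\Gamma_{i+1}$ or in one of the derivations fixed for step $i$.
Include also the clauses of $\Gamma_m\res\theta$ for all $m$-patches $\theta$.
By the last remark about patches, $|\mathcal C|\le2^{2D}n^{O(1)}\le2^{3D}$.

There are at most $2^{14t}$ pairs consisting of an index $i$ and an $i$-patch,
and $t=o(s)$. By Lemmas~\ref{lem:simple}, \ref{lem:switching}
and~\ref{lem:reject}, there is a typical outcome such that
\begin{itemize}
\item every clause in $\mathcal C$ is simple;
\item $\Gamma_i\res\theta$ is shallow for every $i$ and every $i$-patch $\theta$;
\item the conclusion of Lemma~\ref{lem:reject} holds for $\theta$ and for
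$\theta\circ\tau_i$, for every $i<m$ and every $i$-patch $\theta$.
\end{itemize}
Fix this outcome. We prove the following by induction on $i$.
\begin{quote}
\emph{There is an $i$-patch $\theta$ and a good matching $\lambda$ with
$|\lambda|\le4s$ such that $\lambda$ secures $\Gamma_i$ under $\theta$.}
\end{quote}
For $i=m$ this is a contradiction, since nothing secures $\bot$.

For $i=0$ we have $Z_0^*=\emptyset$, and we take $\lambda=\emptyset$. No
matching falsifies an overlap axiom. If a good matching, with $M$, falsified the
cover axiom of $v$, then by (S2) a small one would. We could extend that
matching to cover $v$, which is absurd.

Now suppose the statement holds for $i$. We extend $\lambda$ to a larger good
matching $\pi$ by covering a number of vertices. There will be only $o(s)$ of
them, so Lemma~\ref{lem:adversary} always applies and $|\pi|\le5s$ throughout.

\emph{Step 1: following the inference.} We find
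$\theta'\in\{\theta,\theta\circ\tau_i\}$ such that $\pi$ secures $\Gamma_{i+1}$
under $\theta'$. For a deletion or a $\vdash_1$ step, take $\theta'=\theta$,
using Lemma~\ref{lem:resolution} in the second case.

Suppose the step adds $C$ by SR. By (S1), after covering at most $3D$ vertices
we may assume that $M\cup\pi$ makes $C$ either true or false under $\theta$. If
it is true, take $\theta'=\theta$. If it is false, take
$\theta'=\theta\circ\tau_i$, and consider any $E\in\Gamma_{i+1}$. If
$\tau_i\vDash E$, then nothing falsifies $E$ under $\theta'$. Otherwise, by
Lemmas~\ref{lem:SR} and~\ref{lem:resolution}, $\pi$ secures a subset of
$C\cup E\res{\tau_i}$ under $\theta$. An extension of $\pi$ falsifying $E$ under
$\theta'$ would falsify both $C$ and $E\res{\tau_i}$ under $\theta$. So $\pi$
secures $E$ under $\theta'$.

By Lemma~\ref{lem:resolution}, $\pi$ also secures under $\theta'$ all axioms of
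vertices outside $Z_{i+1}$.

\emph{Step 2: auditing $\theta'$.} Run the audit of $\theta'$. Answer its
queries with edges of $M\cup\pi$, extending $\pi$ when necessary, so that
$\beta\subseteq M\cup\pi$. Suppose it rejects. Then more than $2t$ tests, with
distinct vertices, have their residues in $M_1$. So $M\cup\pi$ falsifies axioms
of more than $2t$ vertices under $\theta'$. One of these vertices is outside
$Z_{i+1}$, contradicting Step~1. Thus Lemma~\ref{lem:rigid} applies to
$\theta'$.

Cover at most $t$ more vertices, so that $M\cup\pi$ gives a value to
$\theta'(y)$ for every new variable $y$ in $\Gamma_{i+1}$. Suppose we are in
case~(b) of Lemma~\ref{lem:rigid}. After covering $O(n/d)$ further vertices,
$M\cup\pi$ gives a value to $\theta'(y)$ for every variable $y$ of
$\Gamma_{i+1}$. Since $\Gamma_{i+1}$ is unsatisfiable, one of its clauses is
then false under $\theta'$, again contradicting Step~1. So we are in case~(a).

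\emph{Step 3: returning to a patch.} Call an edge $e$ \emph{exceptional} if
$\theta'(x_e)\ne x_e$. There are $O(dT)\le n/d^5$ such edges. Cover all their
vertices, a vertex of each of their sources, and all of $Z_{i+1}^*$. Let
$\mathcal E$ be the set of exceptional edges $e$ for which $x_e$ and
$\theta'(x_e)$ receive different values from $M\cup\pi$.

Let $v\notin Z_{i+1}$ lie on an edge of $\mathcal E$. Since $v$ is covered, all
the variables $x_e$ with $e\ni v$ have values, and exactly one is true. All the
$\theta'(x_e)$ with $e\ni v$ also have values. Exactly one of these is true,
because the axioms of $v$ are secured under $\theta'$. So $v$ has degree two in
$\mathcal E$. By Lemma~\ref{lem:confine}, every edge of $\mathcal E$ lies inside
$Z_{i+1}^*$.

Let $\theta''$ be the $(i+1)$-patch which assigns to each new variable $y$ of
$\Gamma_{i+1}$, and to each $y=x_e$ with $e\subseteq Z_{i+1}^*$, the value of
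$\theta'(y)$ under $M\cup\pi$. For every variable $y$ of $\Gamma_{i+1}$, either
$\theta'(y)$ and $\theta''(y)$ are identical or $M\cup\pi$ gives them the same
value. Hence $\pi$ secures $\Gamma_{i+1}$ under $\theta''$. Since
$\Gamma_{i+1}\res{\theta''}$ is shallow, so does some good matching with at most
$4s$ edges. This completes the induction.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper}
and~\ref{thm:lower}, with $\Gamma=\EC(H)$ and $c=60000$, since $N\le6nd^2$
implies $N/D^c\le t$.

\begin{cor}\label{cor:separation}
\begin{enumerate}
\item[(a)] For every $0<\varepsilon<1$ there is a $\delta>0$ and a family of
CNFs whose member of size $N$ requires $2^{N^\delta}$ steps in
$\DSR(N^{1-\varepsilon},N^{1-\varepsilon})$.
\item[(b)] There is a constant $c'$ and a family of CNFs whose member of size
$N$ requires $N^{\omega(1)}$ steps in $\DSR(N/\log^{c'}N,\,N/\log^{c'}N)$.
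\end{enumerate}
Both families have polynomial size refutations in $\DBC^-$, in Frege and in ER.
So these restrictions of DSR simulate none of the three systems.
\end{cor}

\begin{proof}
In Theorem~\ref{thm:main}, take $D=\lfloor n^{\varepsilon/c}\rfloor$ for~(a) and
$D=\lceil(\ln n)^{10}\rceil$ for~(b), noting that $n\le N\le n^2$. Frege, and
hence ER, refutes $\EC(H)$ in polynomial size by counting the pairs $(v,e)$ with
$v\in e$ and $x_e$ true in two ways, using the counting formulas
of~\cite{Bus87}.
\end{proof}

\section{Open problems}

The main question is still whether $\DRAT^-$ simulates ER, or even Frege. Our
argument uses the surviving initial clauses to show that the pretended
satisfying assignment is always a small patch of the original one. With
unrestricted deletion this is false, since a proof can re-encode all its
variables in place. A lower bound for $\DRAT^-$ would seem to need a formula all
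of whose small re-encodings remain hard, and an invariant that survives a change
of encoding.

A more modest goal is to replace $N/\mathrm{polylog}\,N$ in
Corollary~\ref{cor:separation} with $\varepsilon N$ for a fixed $\varepsilon>0$.
It would also be interesting to prove Theorem~\ref{thm:main} for explicit
formulas, or for formulas of constant width. Finally, we do not know whether the
bound survives when the underlying implicational rule is strengthened from
resolution to cutting planes. Exact cover formulas cannot show this, since
cutting planes refutes them by counting.

\begin{thebibliography}{KPW95}

\bibitem[Ajt94]{Ajt94}
M.~Ajtai. The complexity of the pigeonhole principle.
\emph{Combinatorica}, 14(4):417--433, 1994.

\bibitem[AR03]{AR03}
M.~Alekhnovich and A.~Razborov. Lower bounds for polynomial calculus:
non-binomial case. \emph{Proc. Steklov Institute of Mathematics}, 242:18--35,
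2003.

\bibitem[AD08]{AD08}
A.~Atserias and V.~Dalmau. A combinatorial characterization of resolution width.
\emph{Journal of Computer and System Sciences}, 74(3):323--334, 2008.

\bibitem[Bea94]{Bea94}
P.~Beame. A switching lemma primer. Technical report, University of Washington,
1994.

\bibitem[Bus87]{Bus87}
S.~Buss. Polynomial size proofs of the propositional pigeonhole principle.
\emph{Journal of Symbolic Logic}, 52(4):916--927, 1987.

\bibitem[BT21]{BT21}
S.~Buss and N.~Thapen. DRAT and propagation redundancy proofs without new
variables. \emph{Logical Methods in Computer Science}, 17(2):12:1--12:31, 2021.

\bibitem[CH20]{CH20}
L.~Chew and M.~Heule. Sorting parity encodings by reusing variables.
In \emph{Proc. SAT}, 2020.

\bibitem[Chi26]{Chi26}
S.~Chi. Polynomial equivalence of DRAT and deletion substitution redundancy
without new variables. arXiv:2612.13640, 2026.

\bibitem[HKB20]{HKB20}
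M.~Heule, B.~Kiesl and A.~Biere. Strong extension-free proof systems.
\emph{Journal of Automated Reasoning}, 64:533--554, 2020.

\bibitem[JHB12]{JHB12}
M.~J\"arvisalo, M.~Heule and A.~Biere. Inprocessing rules.
In \emph{Proc. IJCAR}, 2012.

\bibitem[KRH18]{KRH18}
B.~Kiesl, A.~Rebola-Pardo and M.~Heule. Extended resolution simulates DRAT.
In \emph{Proc. IJCAR}, 2018.

\bibitem[KPW95]{KPW95}
J.~Kraj\'\i\v{c}ek, P.~Pudl\'ak and A.~Woods. An exponential lower bound to the
size of bounded depth Frege proofs of the pigeonhole principle.
\emph{Random Structures and Algorithms}, 7(1):15--39, 1995.

\bibitem[Kul99]{Kul99}
O.~Kullmann. On a generalization of extended resolution.
\emph{Discrete Applied Mathematics}, 96--97:149--176, 1999.

\bibitem[PBI93]{PBI93}
T.~Pitassi, P.~Beame and R.~Impagliazzo. Exponential lower bounds for the
pigeonhole principle. \emph{Computational Complexity}, 3:97--140, 1993.

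\bibitem[Raz95]{Raz95}
A.~Razborov. Bounded arithmetic and lower bounds in Boolean complexity.
In \emph{Feasible Mathematics II}, pages 344--386. Birkh\"auser, 1995.

\bibitem[SBI04]{SBI04}
N.~Segerlind, S.~Buss and R.~Impagliazzo. A switching lemma for small
restrictions and lower bounds for $k$-DNF resolution.
\emph{SIAM Journal on Computing}, 33(5):1171--1200, 2004.

\bibitem[Tha22]{Tha22}
N.~Thapen. Notes on switching lemmas. arXiv:2202.05651, 2022.

\bibitem[WHH14]{WHH14}
N.~Wetzler, M.~Heule and W.~Hunt. DRAT-trim: efficient checking and trimming
using expressive clausal proofs. In \emph{Proc. SAT}, 2014.

\bibitem[Yol24]{Yol24}
E.~Yolcu. Lower bounds for set-blocked clauses proofs. In \emph{Proc. STACS},
2024. arXiv:2401.11266.

\bibitem[YH23]{YH23}
E.~Yolcu and M.~Heule. Exponential separations using guarded extension
variables. In \emph{Proc. ITCS}, 2023. arXiv:2211.12456.

\end{thebibliography}
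\end{document}
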